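# A transmission channel one site wide in the strongly disordered Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Landauer transmission of the Anderson model in dimension $d\ge2$ at large but fixed disorder $W$. We prove that the transmission channel is one lattice site wide. In a typical cross-section exactly one site matters. Over $(\ln W)^{2-o(1)}$ consecutive cross-sections, everything except one row, fixed by the disorder elsewhere, can be removed with almost no effect on the transmission matrix. The exponent 2 is optimal. The bounds are uniform in the sample size and hold for most lengths. No forward-scattering approximation is made.

## 1. Introduction

Exponential localization at strong disorder is well established [2,3], and a recent preprint obtains pure point spectrum at every disorder in two dimensions [4]. These results do not say where the transmitted wave passes.

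Markoš [1] examined this question numerically. Following Pichard [5], he reversed one site energy at a time and recorded the change of the conductance. At strong disorder the sensitive sites formed a narrow channel, which followed no potential valley and moved when $W$ was changed. This supported the conjecture behind the generalized DMPK equation [6], that the outgoing wave occupies only a few sites. The picture agrees with the analogy between localized electrons and directed polymers [7,8], and later simulations found pinning, avalanches and chaos of the channel [9,10]. To our knowledge, the evidence for a channel in the Anderson model is numerical or rests on approximations.

For directed polymers with positive weights, localization of the endpoint [11,12] and of the path [13,14] are theorems. The closest result is that of Comets and Cranston [13]: their polymer concentrates on one favourite path as the disorder grows. These proofs use that the path sum defines a probability measure. In the Anderson model the paths carry signs, turn back and meet resonances.

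In this paper we prove that the channel exists in the full Anderson model, and we determine its width. We also prove that its position is decided nonlocally, and that widely different disorder strengths select almost disjoint channels.

Several ideas are borrowed. The walk expansion is from [3], the comparison of free-energy increments with an overlap is from [11,12], and inserting columns is a form of the cavity method [15]. The scale $\ln^2W$ has a known polymer counterpart [16]. Section 3.4 adapts a translation argument from first-passage percolation [17]. Lemmas 2 and 3, which replace positivity, appear to be new.

## 2. Model and method

### 2.1. Scattering problem

The sample is $\{1,\dots,L\}\times S$. The cross-section $S$ is a box or torus of dimension $d-1$, with sides at least 3 and $N$ sites. The site $r=(x,y)$ lies in *column* $x$ and *row* $y$, and $|y-y'|$ is the lattice distance.

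The Hamiltonian is $W\epsilon+A$, where $A$ is the adjacency matrix and the $\epsilon(r)$ are independent and uniform on $[-\frac12,\frac12]$. We work at $E=0$ and put $v_r=-W\epsilon(r)$. Each site of the two end columns is attached to an ideal chain, whose self-energy is $-i$. Square-lattice leads are treated in Section 3.5. With $P_x$ the projection on column $x$, the transmission matrix and the transmission are [18]
$$
t=2G_{1L},\qquad T=\|t\|^2,\qquad G=\big(v-A+iP_1+iP_L\big)^{-1}.
$$
Here $G_{xx'}$ is an $N\times N$ block and $\|t\|$ is the Hilbert–Schmidt norm. We write $G_\Omega$ for the Green function when all sites outside $\Omega$ are deleted. It exists almost surely.

Divide the sample into a left part of $j$ columns, a *window* of $m\ge1$ columns and a right part of $k$ columns. Define vectors in $\mathbb C^N$ by
$$
\phi_0(y)=\sqrt2\,e_y,\qquad \phi_j(y)=\sum_uG_{[1,j]}\big((j,y),(1,u)\big)\phi_0(u).
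$$
Define $\psi_k(y)$ likewise, counting columns from the right lead. The resolvent identity gives, for $1\le n\le j$,
$$
\phi_j(y)=\sum_uG_{[1,j]}\big((j,y),(j-n+1,u)\big)\,\phi_{j-n}(u),\tag{1}
$$
$$
t=\sum_{y,y'}G\big((j+1,y),(j+m,y')\big)\,\phi_j(y)\otimes\psi_k(y').\tag{2}
$$

Fix $0<\alpha<1$ and set
$$
\ell=\ln W,\quad s=\ell^{-\alpha},\quad \gamma=\ln\frac W{2e},\quad z=e^{-s\gamma+8s^2},\quad R=\ell^{18},\quad \zeta=Rz .
$$
Throughout, $W$ is large, and constants $C$ depend only on $d$ and the fixed exponents. Note that $W^{-s}\le z\le2W^{-s}$, that $z^{1/s}\le6/W$, and that $z$ is smaller than any power of $1/\ell$. We often use $\|\sum a_n\|^s\le\sum\|a_n\|^s$.

### 2.2. Walks

Iterating $G_\Omega(r,r')=G_\Omega(r,r)\sum_{r''\sim r}G_{\Omega\setminus r}(r'',r')$, valid for $r\ne r'$, gives a finite sum over self-avoiding walks $\omega=(r_1,\dots,r_{|\omega|})$ from $r$ to $r'$:
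$$
G_\Omega(r,r')=\sum_\omega w(\omega),\qquad w(\omega)=\prod_lG_{\Omega\setminus\{r_1,\dots,r_{l-1}\}}(r_l,r_l).
$$

A *crossing* of a slab of $m$ columns is a nearest-neighbour walk from a given site of its first column to its last column. It may leave the slab. If it has $h$ transverse and $b$ backward steps, then $|\omega|=m+h+2b$, and it visits at most $b$ columns outside the slab. Put $\chi=h+b$. The straight crossing is the only one with $\chi=0$.

**Lemma 1.** *For $0<p\le\frac12$ and $0<q<1/(8d)$,*
$$
\mathbb E\big[\,|w(\omega)|^p\,\big|\,v_r,\ r\notin\omega\big]\le e^{(-p\gamma+p^2)|\omega|},\qquad \sum_{\text{crossings}}q^{\chi}\le(1-8dq)^{-m}.\tag{3}
$$

*Proof.* The $l$-th factor of $w$ is $1/(v_{r_l}-\sigma_l)$, with $\sigma_l$ independent of $v_{r_1},\dots,v_{r_l}$. Integrate these variables in order, using
$$
\mathbb E|v-\sigma|^{-p}\le\frac{(2/W)^p}{1-p}\le e^{-p\gamma+p^2}\qquad(\sigma\in\mathbb C).
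$$
A crossing is determined by the times and directions of its $\chi$ non-forward steps. This leaves at most $\binom{m-1+2\chi}{\chi}(2d)^\chi\le\binom{m-1+\chi}{\chi}(8d)^\chi$ possibilities. Sum over $\chi$. ∎

By Hölder's inequality, a product of at most four factors $|w(\omega)|^s$ has $L^2$ norm at most $z^{\sum|\omega|}$, conditionally on any energies that the walks avoid. Multiplying one energy by a real $\theta$ with $|\theta|\ge\frac12$ changes this bound only by a constant. For every crossing,
$$
z^{|\omega|}\,\zeta^{-h}\,(16R)^b\le z^mR^{-\chi}.\tag{4}
$$

### 2.3. Weights at the cut

Define
$$
\nu_{j,k}(y,y')=\|\phi_j(y)\|^s\,\zeta^{|y-y'|}\,\|\psi_k(y')\|^s,\qquad Z_{j,k}=\sum_{y,y'}\nu_{j,k}(y,y'),
$$
$$
Z^*_{j,k}=\max_{0\le n\le j,\ 0\le n'\le k}(z/R)^{n+n'}Z_{j-n,k-n'} .
$$
By (1) with $n=1$, the amplitudes evolve by invertible matrices, so $Z_{j,k}>0$ almost surely.

Let $\mathcal F_{j,k}$ be generated by the energies of the two parts. We call their columns *old*. Further columns attached at the inner ends are *fresh*. For random variables $X(y,y')\ge0$ put
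$$
\langle X\rangle_{j,k}=\mathbb E\Big[\sum_{y,y'}\nu_{j,k}(y,y')X(y,y')\big/Z^*_{j,k}\Big].
$$

The weights $\nu$ could prefer rare resonances near the cut. The next lemma bounds this preference independently of $N$.

**Lemma 2.** *Let $X(y,y')=\sum_\lambda X_\lambda$, where $X_\lambda\ge0$ and $\mathbb E[X_\lambda^2\mid\mathcal F_{j-n_\lambda,k-n'_\lambda}]\le c_\lambda^2$ for deterministic $n_\lambda,n'_\lambda,c_\lambda$. All these may depend on $(y,y')$. Then*
$$
\langle X\rangle_{j,k}\le4\max_{y,y'}\sum_\lambda(16R)^{n_\lambda+n'_\lambda}c_\lambda .
$$

*Proof.* We use induction on $j+k$. It suffices to show that
$$
\langle X\rangle_{j,k}\le(8R)^{n+n'}\quad\text{if}\quad\mathbb E[X(y,y')^2\mid\mathcal F_{j-n,k-n'}]\le1\ \text{ for all }y,y'.
$$
Indeed, one then groups the terms by $(n_\lambda,n'_\lambda)$, applies Minkowski's inequality and uses $\sum2^{-n-n'}=4$. For $n=n'=0$ the bound follows from $Z\le Z^*$.

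Otherwise, expand $\phi_j$ and $\psi_k$ by (1) in crossings $\omega,\omega'$ of their innermost $n$ and $n'$ columns. A crossing of zero columns is empty and has weight 1. If the crossings lead from rows $u,u'$ to rows $y,y'$, then $\zeta^{|y-y'|}\le\zeta^{|u-u'|-h-h'}$. Also $Z^*_{j,k}\ge(z/R)^{n+n'}Z^*_{j-n,k-n'}$. The conditional Cauchy–Schwarz inequality gives $\langle X\rangle_{j,k}\le(R/z)^{n+n'}\langle X'\rangle_{j-n,k-n'}$, where
$$
X'(u,u')=\sum_{\omega,\omega'}\zeta^{-h-h'}\,\mathbb E\big[\,|w(\omega)w(\omega')|^{2s}\,\big|\,\mathcal F_{j-n,k-n'}\big]^{1/2}.
$$
The two walks enter at most $b+b'$ deeper columns. Given the columns deeper still, their term has $L^2$ norm at most $\zeta^{-h-h'}z^{|\omega|+|\omega'|}$. The induction hypothesis, (3) and (4) give $\langle X'\rangle\le4(2z)^{n+n'}$. Finally, $4(2R)^{n+n'}\le(8R)^{n+n'}$. ∎

Next we exclude a collapse of $Z$ by cancellation. We use the notation
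$$
f(y)=\sum_{y'}\zeta^{|y-y'|}\|\psi_k(y')\|^s,\qquad[\Psi]=\sum_yf(y)\|\Psi(y)\|^s .
$$
Thus $Z_{j,k}=[\phi_j]$ and $f(u)\le\zeta^{-|u-y|}f(y)$.

**Lemma 3.** *The ratio $\rho_{j,k}=Z^*_{j,k}/Z_{j,k}$ satisfies $\mathbb P(\rho_{j,k}>1)+\mathbb E\ln\rho_{j,k}\le C\ell^{-6}$.*

*Proof.* Fix $1\le n\le j$ and put $j'=j-n$. For $j'<x\le j$ let $\Psi_x=(G_{[1,j]})_{x,j'+1}\,\phi_{j'}$. Then $\Psi_j=\phi_j$, and we set $\Psi_{j+1}=0$. With $A_S$ the transverse hopping,
$$
\Psi_{x-1}=(v-A_S)\Psi_x-\Psi_{x+1}\quad(x\ge j'+2),\qquad\phi_{j'}=(v-A_S-g)\Psi_{j'+1}-\Psi_{j'+2}.
$$
Here $g=(G_{[1,j']})_{j'j'}$. For $j'=0$ we have $g=-i$, which we absorb in $v$. Since $[(v-A_S)\Psi]\le(C/z)[\Psi]$, iteration gives
$$
[\Psi_{j'+1}]\le(C/z)^nZ_{j,k},\qquad Z_{j',k}\le(C/z)^nZ_{j,k}+[g\Psi_{j'+1}].
$$

Put $B(y)=\sum_u\zeta^{-|u-y|}|g(u,y)|^s$. By Cauchy–Schwarz,
$$
[g\Psi_{j'+1}]^2\le[\Psi_{j'+1}]\sum_yf(y)\|\Psi_{j'+1}(y)\|^sB(y)^2\le[\Psi_{j'+1}]\sum_uf(u)\|\phi_{j'}(u)\|^sX(u),
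$$
where $X(u)=\sum_y\zeta^{-|u-y|}\,|G_{[1,j]}((j'+1,y),(j'+1,u))|^sB(y)^2$. This is bounded by a sum over three crossings of single columns, which together visit at most $1+b_1+b_2+b_3$ columns of the part $[1,j']$. Lemma 2, (3) and (4) give $\langle X\rangle_{j',k}\le CRz^3\le1$. Hence, for a random variable $\xi\ge1$ with $\mathbb E\xi\le2$,
$$
Z_{j-n,k}^2\le(C/z)^n\,\xi\,Z_{j,k}\,Z^*_{j-n,k}.\tag{5}
$$
The mirror inequality holds on the right.

Suppose the maximum in $Z^*_{j,k}$ is attained at $(n,n')\ne(0,0)$. Then
$$
Z^*_{j,k}=(z/R)^nZ^*_{j-n,k},\qquad Z^*_{j-n,k}=(z/R)^{n'}Z^*_{j-n,k-n'},\qquad\rho_{j-n,k-n'}=1 .
$$
So (5) and its mirror give $\rho_{j,k}\le(C/R)^n\xi\rho_{j-n,k}^2$ and $\rho_{j-n,k}\le(C/R)^{n'}\xi'$. For a zero shift these hold with $\xi=1$ or $\xi'=1$. Since $\mathbb E(\xi\xi'^2)^{1/3}\le2$, summing over $(n,n')$ gives $\mathbb E[\rho^{1/3};\rho>1]\le CR^{-1/3}=C\ell^{-6}$. ∎

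Let $\mathbf P$ be the joint law of the disorder and a pair of rows $(Y,Y')$ drawn with probabilities $\nu_{j,k}/Z_{j,k}$. Fresh energies are independent of $(Y,Y')$. Call an event *rare* if its $\mathbf P$-probability is $O(\ell^{-6})$. By Lemma 3 and Markov's inequality, $\{X(Y,Y')\ge c\}$ is rare whenever $\langle X\rangle=O(c\,\ell^{-6})$.

**Lemma 4.** *Let a domain $\Omega$ and a self-avoiding walk $\omega$ of at most $\ell^2$ fresh sites be chosen as functions of $(Y,Y')$. Outside a rare event, all $|v_r|\ge\sqrt W$ on $\omega$, and*
$$
w(\omega)=\big(1+O(W^{-1/3})\big)\prod_{r\in\omega}v_r^{-1}.
$$
*The formula persists if one energy on $\omega$ is multiplied by a real $\theta$ with $|\theta|\ge\frac12$.*

*Proof.* Apart from a lead term of modulus at most 2, each $\sigma_l$ is a sum $\sigma'_l$ of Green functions between neighbours of $r_l$. A walk $\omega'$ starting at such a neighbour visits at most $|\omega'|$ old columns. Lemma 2 therefore gives $\langle|\sigma'_l|^s\rangle\le C\sum_{n\ge1}(32dRz)^n\le CRz$. Also $\mathbb P(|v_r|<\sqrt W)=2/\sqrt W$. By a union bound, outside a rare event all $|\sigma_l|\le3$ and all $|v_{r_l}|\ge\sqrt W$. ∎

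## 3. Transmission through the disordered sample

### 3.1. The channel

Let $y_*$ be the row that maximizes $\|\phi_j(y)\|\,\|\psi_k(y)\|$. It depends only on the disorder *outside* the window. Let $\Pi_y$ be the product of $1/v_r$ along row $y$ of the window, and put
$$
t_*=\Pi_{y_*}\,\phi_j(y_*)\otimes\psi_k(y_*).
$$
Let $t^{\rm wire}$ be the transmission matrix after deleting all window sites outside row $y_*$. Let $t^{r,\theta}$ be the transmission matrix after multiplying $v_r$ by $\theta$, where $\theta=\infty$ means deleting $r$.

**Theorem 1.** *Let $W\ge W_0(d,\alpha)$ and $\delta=\exp(-\ell^\alpha)$. Take any cross-section and any*
$$
k\ge0,\qquad1\le m\le\ell^{2\alpha},\qquad K\ge\ell^4\ln N,
$$
*and draw $j$ uniformly from $\{0,\dots,K-1\}$. Fix one column of the window, with $r_*$ its site in row $y_*$. Fix a real $\theta$ with $|\theta|\ge\frac12$, or $\theta=\infty$. With probability at least $1-\ell^{-(1-\alpha)/9}$,*
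$$
\|t-t_*\|\le\delta\|t\|,\qquad\|t^{\rm wire}-t\|\le\delta\|t\|,\tag{6}
$$
$$
\big\|t^{r_*,\theta}-t/\theta\big\|+\sum_{r\ne r_*}\big\|t^{r,\theta}-t\big\|\le\delta\|t\|,\tag{7}
$$
*where $r$ runs over the chosen column.*

On this event the observations of [1] take a sharp form.

- *Width.* Deleting $r_*$ multiplies $T$ by at most $\delta^2$. The sensitivities of the other $N-1$ sites add up to at most $\delta$, however large $N$ is.
- *No valley.* Since $y_*$ is independent of the window, the potential along this stretch of the channel is, up to the failure probability, an ordinary sample of the box distribution.
- *Exit face.* For $k=0$, the outgoing vector $u_1$ of the dominant eigenchannel is $e_{y_*}$, up to a phase and an error $O(\delta)$. The parameter of the generalized DMPK equation is thus $K_{11}=\sum_y|u_1(y)|^4\ge1-C\delta$.
- *Sign reversal.* For $\theta=-1$, the channel site turns $t$ into $-t$, up to the error $\delta$. The probe $|T_r-T|/T$ of [1] is then at most $3\delta$ on the *whole* column. At very strong disorder and a fixed threshold, that probe marks only exceptional columns.

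### 3.2. Competition between rows

If two rows had comparable weights, inserted columns would let the wave use the better of two independent products. We show that the resulting gain exceeds what fractional moments allow.

Put $a=(1-\alpha)/3$ and $n=\lceil\ell^{2\alpha+2a}\rceil\le\ell^2$. Attach $n$ fresh columns to the left part, and let $\Pi_y$ refer to them.

**Lemma 5.** *Outside a rare event, every row $u$ with $|u-Y|\le1$ satisfies*
$$
\|\phi_{j+n}(u)\|\ge R^{-3}\,W^{-|u-Y|}\,|\Pi_u|\,\|\phi_j(Y)\|.
$$

*Proof.* Write $G=G_{[1,j+n]}$ and $\Psi(r)=\sum_yG(r,(j+1,y))\phi_j(y)$. Put $r_0=(j+1,Y)$, $r_1=(j+1,u)$ and $r_2=(j+n,u)$, so that $\Psi(r_2)=\phi_{j+n}(u)$. By Lemma 4 we may assume $G(r,r)=(1+o(1))/v_r$ at $r_0$ and $r_1$. In particular $|G(r,r)|\ge1/W$ there.

*Entering the fresh columns.* Let
$$
X(y)=\sum_{y_1\ne y}|G((j+1,y),(j+1,y_1))|^s\,\|\phi_j(y_1)\|^s/\|\phi_j(y)\|^s .
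$$
In $\langle X\rangle$, use $f(y)\le\zeta^{-|y-y_1|}f(y_1)$ and exchange the sums. Only crossings with $\chi\ge1$ occur, so Lemma 2 gives $\langle X\rangle\le Cz/R$. Outside a rare event $X(Y)\le z/2$. Since $(z/2)^{1/s}=o(1/W)$,
$$
\|\Psi(r_0)\|\ge\tfrac12|G(r_0,r_0)|\,\|\phi_j(Y)\|.\tag{8}
$$

*Direct walks dominate.* Outside a rare event,
$$
|G(r_1,r_0)|\ge\tfrac12|v_{r_0}v_{r_1}|^{-1}\quad(u\ne Y),\qquad|G(r_2,r_1)|\ge\tfrac12|\Pi_u|.\tag{9}
$$
To see this, evaluate the direct walks by Lemma 4 and let $X$ be the sum of $|w|^s$ over the other walks.

In the first case the other walks have at least three sites, so $\langle X\rangle\le C(Rz)^3$. Outside a rare event they contribute at most $z^{5/(2s)}=O(W^{-5/2})$.

In the second case (3) and Lemma 2 give $\langle X\rangle\le Cnz^{n+1}$, so $X\le z^{n+1/2}$ outside a rare event. Direct integration gives
$$
\mathbb E\big[z^n|\Pi_u|^{-s}\big]\le e^{9s^2n}.\tag{10}
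$$
Since $s^2n=o(s\ell)$, we have $|\Pi_u|^s\ge z^{n+1/4}$ outside a rare event. The other walks then contribute $O(W^{-1/4})|\Pi_u|$. This proves (9).

*No cancellation.* For distinct fresh sites $r,r'$, the resolvent identity gives
$$
\Psi(r')=\Psi^{(0)}+\frac{G(r',r)}{G(r,r)}\,\Psi(r),\qquad\Psi(r)=\frac{\Psi^{(1)}}{v_r-\sigma},\qquad G(r,r)=\frac1{v_r-\sigma}.
$$
Here $\Psi^{(0)}$, $\Psi^{(1)}$, $\sigma$ and $G(r',r)/G(r,r)$ do not depend on $v_r$. Projecting on $\Psi^{(1)}$ gives, with $\mu$ independent of $v_r$,
$$
\|\Psi(r')\|\ge|1+\mu(v_r-\sigma)|\,\Big|\frac{G(r',r)}{G(r,r)}\Big|\,\|\Psi(r)\|.\tag{11}
$$
Suppose the first factor is below $1/R$ while $|v_r-\sigma|\le W$. Then $|\mu|\ge1/(2W)$, and $v_r$ lies in an interval of length at most $4W/R$. This event is rare.

Apply (11) from $r_0$ to $r_1$ if $u\ne Y$, and then from $r_1$ to $r_2$. Together with (8) and (9), this proves the lemma. ∎

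**Lemma 6.** *Let $p_j=\mathbb E[1-\nu_{j,k}(y_*,y_*)/Z_{j,k}]$. For every $k$ and $K\ge\ell^4\ln N$,*
$$
\frac1K\sum_{j<K}p_j\le C\ell^{-a}\ln\ell .
$$

*Proof.* Call a row $y$ *steep* if some neighbour $u$ has $\zeta f(u)\ge f(y)/\ell$. Given the disorder, draw $(Y_1,Y_1')$ and $(Y_2,Y_2')$ independently. Define $\hat Y=Y_2$ if $Y_2\ne Y_1$. Otherwise let $\hat Y$ be a neighbour witnessing that $Y_1$ is steep, or $\hat Y=Y_1$ if there is none. Put $q_j=\mathbf P(\hat Y\ne Y_1)$.

If $Y_1$ is not steep, the conditional probability that $Y_1'\ne Y_1$ is at most $\zeta\sum_{u\sim Y_1}f(u)/f(Y_1)\le2d/\ell$. Also, given the disorder, $Y_1=Y_1'=Y_2$ has probability at most $\nu(y_*,y_*)/Z$. Hence $p_j\le q_j+2d/\ell$, and it remains to bound $q_j$.

*Gain from competition.* Put
$$
J(y)=\sum_{|u-y|\le1}\frac{f(u)\|\phi_{j+n}(u)\|^s}{f(y)\|\phi_j(y)\|^s},\qquad J_1=\max\{J(Y_1),J(Y_2),(z/R)^n\}.
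$$
The average of $J_1$ over the two draws is at most $(4d+1)Z^*_{j+n,k}/Z_{j,k}$. By Jensen's inequality and Lemma 3,
$$
\mathbb E\ln(Z_{j+n,k}/Z_{j,k})\ge\mathbf E\ln J_1-C .
$$
By Lemma 5, outside a rare event,
$$
J_1\ge J_0:=R^{-2}\max\big(|\Pi_{Y_1}|,|\Pi_{\hat Y}|\big)^s .
$$
In the steep case we used $W^{-s}/(\ell\zeta)\ge1/(2\ell R)$. On the rare event we use $J_1\ge(z/R)^n$. The $L^2$ norm of $\ln J_0-n\ln(z/R)$ is at most $Cn\ln\ell$, so this event costs at most $Cn\ell^{-3}\ln\ell\le C$.

For different rows, the variables $\ln|\Pi_y|+n\gamma$ are independent centred sums of $n$ unit exponentials. The maximum of two of them has mean at least $\sqrt n/C$. Since $s\sqrt n\ge\ell^a$, the quantity $F_j=\mathbb E\ln(Z_{j,k}/Z_{0,k})+sj\gamma$ satisfies
$$
F_{j+n}-F_j\ge C^{-1}\ell^aq_j-C\ln\ell.\tag{12}
$$

*Total available gain.* We claim that
$$
-C(j+1)\ln\ell\le F_j\le Cs\Big(\frac{j\ln\ell}{\ell}+\ell\ln N\Big).\tag{13}
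$$
The lower bound follows from $Z^*_{j,k}\ge(z/R)^jZ_{0,k}$ and Lemma 3. For the upper bound, note that $Z_{j,k}/Z_{0,k}\le\max_y\|\phi_j(y)\|^s$. Take $p=2\ell^{-1}\ln\ell$ and $z_p=e^{-p\gamma+p^2}\le C\ell^{-2}$. By Jensen's inequality and Lemma 1,
$$
\mathbb E\ln\max_y\|\phi_j(y)\|\le\frac1p\ln\Big[2Nz_p^{\,j}(1-8dz_p)^{-j}\Big],
$$
which gives (13).

Now sum (12) over $j<K$. The left side telescopes to $\sum_{j=K}^{K+n-1}F_j-\sum_{j<n}F_j$. By (13) this is at most $CK\ln\ell$, because $ns\le\ell$ and $n\le\ell^2$. ∎

### 3.3. Strongly localized limit

*Proof of Theorem 1.* Put $t_r^\theta=t^{r,\theta}-t^{r,\infty}$, so that $t^{r,\theta}-t=t_r^\theta-t_r^1$. For $r_2\ne r$, deleting $r$ subtracts from $G(r_1,r_2)$ the quantity
$$
G(r_1,r)\sum_{r'\sim r}G_{\setminus r}(r',r_2).
$$
For $r_2=r$ it subtracts $G(r_1,r)$.

By (2), $t$ is a sum over crossings of the window. Likewise, $t_r^\theta$ is a sum over pairs of self-avoiding walks that join into a crossing with a marked visit to $r$. A crossing visits the chosen column at most $1+\chi\le2^\chi$ times.

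In each of $t$, $t^1_{r_*}$ and $t^\theta_{r_*}$, call the straight crossing along $y_*$ the leading term. Let $\mathcal R$ be the sum of the $s$-th powers of the norms of all other terms in $t$, $t_r^1$ and $t_r^\theta$, with $r$ running over the column. Each summand is at most $\nu(y,y')\zeta^{-h}$ times one or two factors $|w|^s$.

Straight crossings use only fresh sites. Given $\mathcal F_{j,k}$, those with $y\ne y_*$ contribute at most $Cz^m(Z-\nu(y_*,y_*))$ on average. The remaining crossings are bounded by Lemma 2, (3) and (4). Together,
$$
\mathbb E\,\frac{\mathcal R}{z^mZ^*}\le Cp_j+C\big[(1-16d/R)^{-m}-1\big]\le C(p_j+\ell^{-6}).\tag{14}
$$

Put $\tau=\ell^{-a/2}$. Except with probability $C\tau+C(p_j+\ell^{-6})/\tau$, we have
$$
Z^*=Z\le2\nu(y_*,y_*),\qquad|\Pi_{y_*}|^s\ge\tau z^m,\qquad\mathcal R\le\tfrac12e^{-3}\tau z^mZ.\tag{15}
$$
The first statement uses Lemma 3 and the definition of $p_j$. The second uses (10) with $m\le s^{-2}$ in place of $n$. The third uses (14). On this event $\mathcal R\le e^{-3}\|t_*\|^s$. Hence the norms of all non-leading terms add up to at most $\mathcal R^{1/s}\le\delta^3\|t_*\|$.

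We have $Y=y_*$ except with probability $p_j$. By Lemma 4, the three leading terms then equal $t_*$, $t_*$ and $t_*/\theta$, with relative error $O(W^{-1/3})$. In the wire only the straight crossing survives, so $t^{\rm wire}=(1+O(W^{-1/3}))t_*$.

This proves (6) and (7), even with $O(\delta^3)$ in place of $\delta$. By Lemma 6, the failure probability averaged over $j$ is at most $C\ell^{-a/2}\ln\ell\le\ell^{-a/3}$. ∎

### 3.4. Dependence on the disorder strength

Let $y_W(x)$ be the row of the site in column $x$ whose deletion changes $t$ the most. On the event of Theorem 1 with $\theta=\infty$, it equals $y_*$.

**Theorem 2.** *For $0<\beta<1$ there is $\kappa>0$ such that the following holds for large $W$. Let $S$ be a torus with sides at least $\ell$, and let $m\ge\ell^{2+\beta}$, $k\ge1$ and $K\ge\max(m,\ell^4\ln N)$. Draw $j<K$ and a column $x$ of the window uniformly.*

*(a) If the row $y_0$ depends only on $j$ and on the energies outside the window, then $\mathbb P(y_W(x)=y_0)\le\ell^{-\kappa}$.*

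*(b) Let $\ln W'\ge\ell^{1+\beta}$, $m=\lceil\ell^{2+\beta}\rceil$ and $K\ge(\ln W')^4\ln N$. For the same realization $\epsilon$ at both strengths, $\mathbb P(y_W(x)=y_{W'}(x))\le2\ell^{-\kappa}$.*

Part (a) shows that the exponent 2 in Theorem 1 cannot be increased.

*Proof.* We apply Theorem 1 with $\alpha=\frac12$ to single columns. Since $K\ge m$, shifting the range of $j$ by at most $m$ changes its failure probability by at most a constant factor. We write $\varepsilon$ for any quantity that is $O(\ell^{-\kappa'})$ with some $\kappa'=\kappa'(\beta)>0$.

*Translations cost little.* For a one-column window, (6), (15) and Lemma 4 give $|\ln\|t\|-s^{-1}\ln Z|\le C\ell$, except with probability $\varepsilon$. Translate all energies to the right of that column by $u\ge1$ rows along a fixed axis. This preserves the law and changes $s^{-1}\ln Z$ by at most $u\ell$.

Apply this at column $j$, and in reverse at column $j+m$. The case $j=0$ has probability $1/K$ and is discarded. If $T_u$ denotes the transmission with only the window translated by $u$ rows, then
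$$
|\ln T_u-\ln T_0|\le Cu\ell\quad\text{except with probability }\varepsilon.\tag{16}
$$

*A small change of the law.* Choose $M=\lceil\ell^{1+\beta/4}\rceil$ distinct columns of the window at random. Halve the energy in row $y_0$ of these columns, one after another.

At any stage, condition on $j$, on the outside, and on the next column if there is one. The density of the modified disorder with respect to the original is the average of $\prod_{x\in\mathcal A}2\cdot\mathbf 1\{|v_{(x,y_0)}|<W/4\}$ over the random set $\mathcal A$ of columns already used. With $\mathcal A'$ an independent copy, its second moment is
$$
\mathbb E\,2^{|\mathcal A\cap\mathcal A'|}\le\big(1+M/(m-1)\big)^M=1+O(\ell^{-\beta/2}).
$$
The modified law is therefore within $\varepsilon$ of the original in total variation. In particular, (7) and (16) still hold except with probability $\varepsilon$.

*Response of the transmission.* As a function of one energy, $T$ is a ratio of nonnegative polynomials of degree at most 2. The second moment of $\ln|v/2-\sigma|-\ln|v-\sigma|$ is bounded uniformly in $\sigma\in\mathbb C$ and $W$. So each halving changes $\ln T_u$ by a variable with $L^2$ norm at most $C$.

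By (7), except with probability $\varepsilon$, this change is $\ln4+O(\delta)$ if the site is on the channel and $O(\delta)$ otherwise. Let $\Delta_u$ be the total change of $\ln T_u$, and let $Q_u=\mathbb P(y_W(x)=y_0+u)$. Then
$$
\mathbb E\Delta_u=M(Q_u\ln4+\varepsilon),\qquad\mathbb E\Delta_u^2\le CM^2 .
$$
By (16) before and after the modification, $|\Delta_u-\Delta_0|\le Cu\ell$ except with probability $\varepsilon$. Cauchy–Schwarz now gives $Q_0\le Q_u+Cu\ell/M+\varepsilon$. Average this over $1\le u\le\lceil\ell^{\beta/8}\rceil$ and use $\sum_uQ_u\le1$. This proves (a).

For (b), choose $\alpha<1$ with $2\alpha(1+\beta)>2+\beta$. Theorem 1 applies to the whole window at strength $W'$. Except with probability $\varepsilon$, the row $y_{W'}(x)$ is therefore determined by the outside. Apply (a) to that row, decreasing $\kappa$ if necessary. ∎

### 3.5. Square-lattice leads

Take $d=2$, hard walls, and disorder-free square-lattice leads as in [1]. We show that Theorem 1 remains true for $k\ge4\ln N$, with $\phi_j,\psi_k$ replaced by $U\phi_j,U'\psi_k$ as defined below.

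The lead self-energy is $\Sigma=-(A_S+i\Gamma)/2$, where $\Gamma=(4-A_S^2)^{1/2}\ge1/N$. Put $\Delta=\Sigma+i$. Let $G$ still refer to chain leads, and let $G'$ have the new lead on the left only. The resolvent identity gives the new transmission matrix
$$
\tilde t=\Gamma^{1/2}(1-G_{11}\Delta)^{-1}\,G_{1L}\,(1-\Delta G'_{LL})^{-1}\Gamma^{1/2}.
$$
By dissipativity, an end block of the Green function has operator norm at most 1 at a chain lead and at most $2N$ at a new lead. Hence both brackets and their inverses have norm at most $CN$.

Put $D=\lceil\ln N\rceil$. Discard $j<2D$, which has probability $O(\ell^{-4})$. Define
$$
U=2^{-1/2}\,\Gamma^{1/2}\big(1-(G_{[1,D]})_{11}\Delta\big)^{-1},
$$
and let $U'$ be its mirror image. We have
$$
G_{11}-(G_{[1,D]})_{11}=(G_{[1,D]})_{1D}\,G_{D+1,1},\qquad G'_{LL}-G_{LL}=G_{L1}\Delta(1-G_{11}\Delta)^{-1}G_{1L}.
$$
Apply Lemma 1 with $p=\frac12$, Cauchy–Schwarz and Markov's inequality to these differences and to the mirror of the first. Except with probability $N^CC^DW^{-D/4}$,
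$$
\big\|\tilde t-UtU'^{\,\mathsf T}\big\|\le N^CW^{-D}\,\big\|UtU'^{\,\mathsf T}\big\|.
$$
By a union bound, the same holds for all $N$ single-site modifications and all $N$ wires, with the same $U,U'$. Since $N\le e^D$, the total error and the failure probability are bounded by negative powers of $W$.

It remains to prove Theorem 1 for $UtU'^{\,\mathsf T}$. Rescale $U,U'$ to norm 1; their inverses then have norm at most $CN^2$. In the definition of $\nu$, use $\|U\phi_j\|$ for $j\ge D$ and $\|\phi_j\|$ for $j<D$, and likewise on the right. The weights remain $\mathcal F_{j,k}$-measurable, and the proof changes as follows.

- Lemma 2 is unchanged, because $\|U\phi\|\le\|\phi\|$.
- In (5), an extra factor $CN^2$ appears when $j-n<D$. For $j\ge2D$ this forces $n>D$, so the factor is absorbed in $C^n$. Thus Lemmas 3–5 hold for $j,k\ge2D$.
- In Lemma 6 we sum over $2D\le j<K$. The extra boundary term is at most $CnD\ln\ell\le CK\ln\ell$.

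Section 3.3 then applies unchanged.

## 4. Conclusion

At large fixed disorder, a typical cross-section of an arbitrarily wide Anderson sample transmits through one site. These sites line up into wires of length $(\ln W)^{2-o(1)}$. The position of a wire is decided by the rest of the sample and cannot be read from the potential along it. This proves the narrow channel seen in [1] in a sharper form and in every dimension $d\ge2$. For chain leads it also proves the conjectured concentration of the dominant eigenchannel at the exit.

Three limits should be stated. The estimates are averaged over the length, so they cover most lengths but not a prescribed one, and they say nothing about the exceptional columns. The threshold $W_0$ is not optimized and lies far above the simulated values. Finally, Theorem 2 separates the channels only when $\ln W'\ge(\ln W)^{1+\beta}$; the case $W'=2W$ studied in [1] is not settled here.
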